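\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,mathrsfs,enumitem,hyperref}

\declaretheorem[name=Definition,style=definition,qed=$\dashv$,numberwithin=section]{dfn}
\declaretheorem[name=Fact,style=plain,sibling=dfn]{fact}
\declaretheorem[name=Theorem,style=plain,sibling=dfn]{tm}
\declaretheorem[name=Lemma,style=plain,sibling=dfn]{lem}
\declaretheorem[name=Remark,style=definition,sibling=dfn]{rem}
\declaretheorem[name=Convention,style=definition,sibling=dfn]{conv}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\es}{\mathbb E}
\newcommand{\om}{\omega}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathscr M}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Tt}{\mathcal T}
\newcommand{\pow}{\mathcal P}
\newcommand{\rf}{\mathfrak g}
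\newcommand{\HC}{\mathrm{HC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\sub}{\subseteq}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\sforces}{\Vdash^{*}}

\begin{document}
\title{Admissible gaps as derived models, via a tail filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under $\mathsf{ZF}+\mathsf{AD}+V=L(\RR)$, Schlutzenberg and Steel represented the last level $\J_\beta(\RR)$ of an admissible $\Sigma_1$ gap as a derived model of a generic premouse. The two models have the same sets of reals, and they have the same universe when $\J_\beta(\RR)$ satisfies ``$\Theta$ exists''. We give a shorter proof. The iterated Martin measure is computed in the derived model by a tail filter, and the $\Sigma_1$ theory of the gap is recovered by Wadge's lemma. These two devices replace the analysis by generic quantifiers and background constructions, and the theory of mouse witnesses.
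\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Admissible gaps and their derived models}

\begin{dfn}
Write $\J_\zeta$ for $\J_\zeta(\RR)$, with a constant for $\RR$ in its language. A \emph{gap} is a maximal interval $[\alpha,\beta]$ of ordinals throughout which the $\Sigma_1$ theory of $\J_\zeta$ in real parameters is constant. It is \emph{admissible} if $\J_\alpha$ is. An ordinal $\zeta$ \emph{projects} if some partial map from $\RR$ onto $\J_\zeta$ is definable from parameters over $\J_\zeta$.
\end{dfn}

\begin{conv}
We work in $\mathsf{ZF}+\mathsf{AD}+V=L(\RR)$, so $\mathsf{DC}$ holds \cite{kechris}. We fix an admissible gap $[\alpha,\beta]$ and let $\Gamma=\Sigma_1^{\J_\alpha}$. By maximality, a new $\Sigma_1$ fact holds in $\J_{\beta+1}$. Thus the improper gap beginning at $\delta^2_1$ is excluded, as it is in the construction of \cite{SS}.
\end{conv}

The following hierarchy is due to Schlutzenberg and Steel \cite{SS}, who write $\M_{\om_1+\om\xi}$ for our $\M_\xi$.

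\begin{dfn}
Let $\Dd$ be the set of Turing degrees. Let $\mu_k$ be the $k$-fold iterated Martin measure on $\Dd^k$, and $\mu=\bigcup_{k<\om}\mu_k$. Let $T$ be the set of pairs $(a,t)$ such that $a\in\HC$ and $t$ is the $\Sigma_1$ theory of $a$ in $\J_\alpha$. Put $\M_0=(\HC,T)$, and let $\M_\xi$ be the $\xi$th level of the $\mu$-rudimentary hierarchy over $\M_0$.

Let $f$ be the increasing enumeration of those $\zeta\geq\alpha$ which are not successors of projecting ordinals. Let $\xi^*$ be the largest $\xi$ with $f(\xi)\leq\beta$, and let $\beta^*=\om_1+\om\xi^*$ be the ordinal height of $\M_{\xi^*}$.
\end{dfn}

We will see that $\M_\xi$ is a copy of $\J_{f(\xi)}$. The function $f$ is continuous, and $f(\xi+1)$ is $f(\xi)+\om$ or $f(\xi)+1$ according to whether $f(\xi)$ projects. So $\beta=f(\xi^*)+k^*$ for some $k^*<\om$.

Let $N$ be an $\om$-small premouse with $\om$ Woodin cardinals and let $\lambda^N$ be their supremum. Define $\hgt(N)$ by $\OR^N=\lambda^N+\om\cdot\hgt(N)$. Given a generic $G$ collapsing these cardinals, Definition \ref{dfn:derived} produces models $D_\xi^{N,G}$. For $\xi\leq\hgt(N)$, the model $D_\xi^{N,G}$ is uniformly definable over the extension of $N|(\lambda^N+\om\xi)$ by $G$. We call $D^{N,G}_{\hgt(N)}$ the \emph{derived model}. The two kinds of iterate mentioned below are specified in Definitions \ref{dfn:iterate} and \ref{dfn:prikry_iterate}.

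\begin{tm}[Schlutzenberg, Steel]\label{tm:main}
There are a real $x$ and a countable iterable $\om$-small $x$-premouse $P$ with $\om$ Woodin cardinals such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $P$ projects to $\om$ and is not iterable in $\J_\alpha$. For every strong cutpoint $\eta<\lambda^P$, we have $P|\eta^{+P}=\Lp(P|\eta)$.
\item If $(N,G)$ is an $\RR$-genericity iterate of $P$, then $\OR^N\leq\beta^*$, and $D^{N,G}_\xi=\M_\xi$ for all $\xi\leq\hgt(N)$.
\item If $N$ is a Prikry iterate of $P$, then $\OR^N\geq\beta^*$.
\item In a generic extension of $V$, some $\RR$-genericity iterate $(N,G)$ is a Prikry iterate. So $\OR^N=\beta^*$, and the derived model is $\M_{\xi^*}$. Moreover, we can arrange that every set of reals in $\J_{\beta+\om}$ is definable from parameters over $N[G]$.
\item For this $(N,G)$, let $D$ be the result of $k^*$ ordinary $\J$-steps over the derived model. \textup{(}If $\alpha=\beta$, let $D$ instead be the collapsed term model of its predicate $T$.\textup{)} Then
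\[\pow(\RR)\cap D=\pow(\RR)\cap\J_\beta.\]
If $\J_\beta\models$ ``$\Theta$ exists'', then $D$ is the derived model itself, and it has the same universe as $\J_\beta$.
\end{enumerate}
\end{tm}

This is the result announced in the abstract and \S1.1 of \cite{SS}. The finite adjustment in (5) is needed because the $\M$-hierarchy can jump over $\J_\beta$, as it does when $\beta=\alpha+1$. That paper also arranges that $P$ is sound, matches the projecta of $N$ with those of $\M_{\xi^*}$, and begins work on the Rudominer--Steel conjecture. We do not treat those additions. Our $P$ is a non-dropping iterate of a sound mouse.

The proof compares two heights. Write $C(z)$ for the set of reals which are ordinal definable from $z$ below $\alpha$. The level $\xi^*$ is the first one over which a real outside $C(z)$ can be defined from some $z$ and ordinals. If $N$ were taller than $\M_{\xi^*}$, then its small generic extensions would contain such reals, and they do not. If $N$ were shorter, then Prikry forcing would define the theory of $N$ too early.

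Both arguments need each structure to compute the other level by level. In \cite{SS} the hard direction is the computation of $\mu$ over the levels of $N$. We choose $N$ and $G$ so that the reals of the intermediate extensions grow quickly. Then a set has measure one exactly when it contains all sufficiently late, sufficiently spread out tuples of degrees. This is a $\Sigma_0$ condition on the set. Elementarity passes the outcome to all other iterates.

\subsection{Notation}

Premice are $\om$-small and Mitchell--Steel indexed, as in \cite{outline}. We write $K|\eta$ for the initial segment of $K$ of height $\eta$. An ordinal $\eta$ is a \emph{strong cutpoint} of $K$ if no extender on the sequence of $K$ has critical point $\leq\eta$ and index $>\eta$. We then also regard $K$ as a premouse over $K|\eta$. The base of a premouse counts as a strong cutpoint. By $\om$-smallness, so does every Woodin cardinal. The Woodin cardinals of $K$ are $\delta_0^K<\delta_1^K<\cdots$, and $K|\delta_{-1}^K$ is the first level of $K$. A \emph{drop} is a drop in model or degree.

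A countable premouse is \emph{iterable in $\J_\zeta$} if it has an $\om_1$-strategy in $\J_\zeta$ for normal trees of the relevant degree. Under $\mathsf{AD}$, such a strategy extends to trees of length $\om_1$. For $a$ a real or a countable premouse, $\Lp_\zeta(a)$ is the stack of the sound $a$-premice which project to $a$ and are iterable in $\J_\zeta$. We put $\Lp=\Lp_\alpha$, and count a premouse $K$ as a segment of $\Lp(K)$.

Precisely, $C(z)$ is the set of reals definable from $z$ and ordinals over some $\J_\zeta$ with $\zeta<\alpha$. It is countable, and the relation $y\in C(z)$ is in $\Gamma$. If $z\in C(w)$ then $C(z)\sub C(w)$.

For $A\sub\Dd^k$, let $A_t=\{u\mid t\conc u\in A\}$. Each $\mu_k$ is a countably complete ultrafilter, with $\mu_0=\{\{\emptyset\}\}$. We write $\forall^*_kt\,\varphi$ for $\{t\in\Dd^k\mid\varphi\}\in\mu_k$. A relation is \emph{$\mu$-definable} over $\M_\xi$ if it is definable using ordinary quantifiers and the quantifiers $\forall^*_k$, where $k$ may be a variable. Such a relation is the value of a $\mu$-rudimentary function at $\M_\xi$ and the parameters, so it belongs to $\M_{\xi+1}$.

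\subsection{Earlier work and plan of the paper}

The background results are stated in \S\ref{sec:background}. We find $P$ in \S\ref{sec:start}, compare the hierarchies in \S\ref{sec:hierarchy}, and prove the theorem in \S\ref{sec:through}.

No result of \cite{SS} is assumed, but several of its ideas are used. They are the $\M$-hierarchy and its comparison with $L(\RR)$, the choice of a mouse by descent, the use of admissibility to find Woodin cardinals, and the strategy of proving two inequalities. Prikry forcing with comparisons indexed by Turing degrees is Woodin's; see \cite{hod}, and \cite{weakgap} for a close precursor at weak gaps. The option of comparing first and making reals generic afterwards is mentioned in a footnote of \cite{SS}. Our tail filter is modelled on Mathias' description of Prikry sequences \cite{mathias}, and on Woodin's use of tail filters in derived models (see \cite{trang}). Replacing real quantifiers by cone quantifiers goes back to Martin \cite{martin}.

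The main changes are Lemmas \ref{lem:wadge}, \ref{lem:fast} and \ref{lem:transfer}. The first removes the mouse witnesses. The other two remove the generic quantifiers and the $L[\es]$- and P-constructions. Also, we minimize over all projecting segments of iterates in \S\ref{subsec:mtr}, which makes the overspill and coring lemmas of \cite{SS} unnecessary. No fine structure for the $\M$-hierarchy is needed.

\section{Background}\label{sec:background}

\subsection{Rudimentary hierarchies and $L(\RR)$}

For a transitive structure $X$ and a predicate $A$, let $\J_0^A(X)=X$. Obtain $\J^A_{\xi+1}(X)$ by adding $\J^A_\xi(X)$ and its predicates as elements and closing under $A$-rudimentary functions. Take unions at limits.

\begin{fact}[\cite{jensen}]\label{fact:jensen}\
\begin{enumerate}
\item Every element of $\J^A_\xi(X)$ has the form $\rf(\J^A_{\eta_1}(X),\ldots,\J^A_{\eta_m}(X),a)$, where $\rf$ is $A$-rudimentary, each $\eta_i<\xi$, and $a\in X^{<\om}$.
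\item A $\Sigma_0$ statement about values of rudimentary functions at a transitive structure $Y$ and elements of $Y$ is effectively equivalent to a first order statement over $Y$.
\item Suppose $Y$ is transitive and $A$-rudimentarily closed, $X\in Y$, and $\J^A_\xi(X)\sub Y$. Then $\J^A_\xi(X)$ and the sequence of earlier levels are $\Sigma_1$ over $Y$ in the function $u\mapsto u\cap A$, from $X$ and an ordinal. If the two sets have the same ordinal height, the definition is uniform and needs no ordinal.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{scales}]\label{fact:scales}\
\begin{enumerate}
\item $\zeta$ projects iff $\pow(\RR)\cap\J_{\zeta+1}\not\sub\J_\zeta$. If $\zeta$ projects then so does $\zeta+1$. Both $\alpha$ and $\beta$ project, as do cofinally many ordinals below $\alpha$.
\item There is a partial map $h$ from $\RR$ onto $\J_\alpha$ which is $\Sigma_1^{\J_\alpha}$ without parameters.
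\item $\Gamma$ has the scale and uniformization properties. Hence every nonempty $\Gamma(z)$ set of reals meets $C(z)$.
\item Every relation on reals in $\J_{\beta+1}$ has a uniformization in $\J_{\beta+\om}$.
\end{enumerate}
\end{fact}

Using (d), fix $F:\RR\to\RR$ in $\J_{\beta+\om}$ such that $F(z)\notin C(z)$ for all $z$.

\subsection{Mice}

\begin{fact}[Mouse set theorem, Woodin; \cite{twms}]\label{fact:mst}
Let $\zeta$ be a limit ordinal and $y,z\in\RR$. Then $y\in\Lp_\zeta(z)$ iff $y$ is ordinal definable from $z$ over some $\J_\nu$ with $\nu<\zeta$. In particular, $C(z)=\RR\cap\Lp(z)$.
\end{fact}

\begin{fact}[\cite{stacks}]\label{fact:stacks}
The unique normal strategy of a countable sound mouse projecting to its base extends to a strategy for countable stacks of normal trees. In these stacks one may drop to a shorter segment or a lower degree between rounds. The extension is projective in the normal strategy.
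\end{fact}

\begin{fact}[Small forcing; \cite{sile,weakgap}]\label{fact:small}
Let $R$ be $n$-sound, let $\eta<\rho_n^R$ be a strong cutpoint, and let $g$ be $R$-generic for $\Coll(\om,R|\eta)$. Then $R[g]$ is an $n$-sound premouse over a real $w$ coding $(R|\eta,g)$. Its segments are the $K[g]$ for $K\ins R$ above $\eta$. Soundness, projecta and strong cutpoints above $\eta$ correspond, with $\eta$ corresponding to the base. Trees on $K$ above $\eta$ correspond to trees on $K[g]$, and corresponding strategies are projective in one another.
\end{fact}

Let $K$ have height $\delta$. A \emph{Q-structure} for $K$ is a premouse $Q\trianglerighteq K$ such that $\delta$ is Woodin in $Q$ (if $\delta\in Q$), but a failure of Woodinness or a new bounded subset of $\delta$ is definable over $Q$. Say $K$ is \emph{$\Gamma$-Woodin} if no segment of $\Lp(K)$ is a Q-structure for $K$. A putative normal tree $\Tt$ is \emph{guided} if for every limit $\gamma<\lh(\Tt)$, the model $M^\Tt_\gamma$ is wellfounded, and it shares with $\Lp(M(\Tt\rest\gamma))$ a segment which is a Q-structure for $M(\Tt\rest\gamma)$.

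\begin{fact}[\cite{outline}, \S\S6,7]\label{fact:trees}\
\begin{enumerate}
\item Let $\Tt$ be a normal tree of limit length on a premouse which is either $\Gamma$-Woodin, or sound and projecting to its base. Distinct cofinal wellfounded branches of $\Tt$ do not yield the same Q-structure. So at most one branch extends $\Tt$ to a guided tree.
\item Let $\delta$ be Woodin in a countable mouse $R$, and $\eta<\delta$. The extender algebra at $\delta$, formed with critical points above $\eta$, has size $\delta$ in $R$. Every real satisfying its axioms is generic for it. Given a countable set of reals, iterate by always using the least extender inducing an axiom false of one of them. This \emph{genericity iteration} is normal, has no drops in model, and stops at a countable stage.
\end{enumerate}
\end{fact}

We also use the comparison and copying arguments of \cite{outline}.

\begin{lem}\label{lem:full}
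If a countable $n$-sound $a$-premouse $R$ is iterable, but is not iterable in $\J_\alpha$, then $\Lp(a)\ins R$.
\end{lem}
\begin{proof}
Compare $R$ with a segment $K$ of $\Lp(a)$ projecting to $a$. Suppose $R$ iterates without dropping to a segment of an iterate of $K$. That segment is iterable in $\J_\alpha$ by Fact \ref{fact:stacks}, and pulling back shows that $R$ is too. So this does not happen. Then $K$ does not move, and it is a proper segment of an iterate of $R$. Since $K$ projects to $a$, we get $K\pins R$.
\end{proof}

\section{The start of the gap}\label{sec:start}

\subsection{Recovering $\Sigma_1$ truth}

Let $\sigma$ be a countable set of reals and $z\in\sigma$. Let $O(\sigma,z)$ be the set of $y\in\sigma$ which are definable from $z$ and ordinals over $\J_\nu(\sigma)$ for some $\nu<\om_1$. Put
\[U=\{(z,y)\mid y\in O(C(w),z)\text{ for a cone of }w\}.\]

\begin{lem}\label{lem:wadge}
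Every $\Gamma$ set is a continuous preimage of $U$. Hence $T$ is definable over $(\HC,U)$ from some real $r$.
\end{lem}
\begin{proof}
We first show that $y\in C(z)$ implies $(z,y)\in U$. Let $w\geq_Ty,z$ and $\sigma=C(w)$, and put $H=h[\sigma]$. By Fact \ref{fact:scales}(c), every nonempty set of reals which is $\Gamma$ in members of $\sigma$ meets $\sigma$. So $H\prec_1\J_\alpha$ and $H\cap\RR=\sigma$. Thus $H$ collapses to some $\J_\nu(\sigma)$ with $\nu<\om_1$. The $\Sigma_1$ statement ``$y\in C(z)$'' holds there, so $y\in O(\sigma,z)$. (Compare \cite[Lemma 3.1]{SS}.)

Next, no section $U_z$ is all of $\RR$. The set $O(C(w),z)$ has a canonical wellorder which depends only on $z$ and the degree of $w$. Order $U_z$ by comparing its members in these wellorders on a cone. By Turing determinacy and countable completeness this is a wellorder, whereas $\RR$ has none.

Suppose the complement of $U$ were $\Gamma(z)$ for some $z$. Then $\RR\setminus U_z$ would be a nonempty $\Gamma(z)$ set, so it would meet $C(z)$. But $C(z)\sub U_z$. So $U$ is not in the boldface dual of $\Gamma$, and Wadge's lemma gives the first assertion. Let $r$ code a reduction to $U$ of the $\Sigma_1$ theory of $\J_\alpha$ in real parameters. Since members of $\HC$ are coded by reals, $T$ is definable from that theory over $\HC$.
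\end{proof}

Fix $r$ and this definition of $T$.

\subsection{A minimal transcendent mouse}\label{subsec:mtr}

\begin{dfn}
Let $\eta$ be a strong cutpoint of $K$. The pair $(K,\eta)$ is \emph{transcendent} if $K$, as a premouse over $K|\eta$, is sound and projects to its base, but is not iterable in $\J_\alpha$. Its \emph{degree} is the least $k$ with $\rho_{k+1}^K\leq\eta$.
\end{dfn}

Write $(K,k)\ins(R,m)$ if either $K\pins R$, or $K=R$ and $k\leq m$.

\begin{lem}\label{lem:descent}
There are $x\geq_Tr$ and an $x$-premouse $S$, transcendent at its base and of degree $n$, with a strategy $\Sigma$ for stacks such that:
\begin{itemize}
\item[$(*)$] Suppose $R$ is a countable $\Sigma$-iterate of $S$, with final degree $m$. Suppose $(K,\eta)$ is transcendent of degree $k$, and $(K,k)\ins(R,m)$. Then the iteration does not drop, and $(K,k)=(R,n)$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $x_0\geq_Tr$ such that $F$ is ordinal definable from $x_0$ below $\beta+\om$. By Fact \ref{fact:mst}, $F(x_0)\in\Lp_{\beta+\om}(x_0)\setminus\Lp(x_0)$. So some sound $x_0$-mouse is transcendent at its base. Fix its strategy for stacks.

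If $(*)$ fails for this mouse, pass to a counterexample $(K,k)$ with the tail strategy, and repeat. Each repetition involves a drop, either in the iteration or in passing to $(K,k)$. A stack via the strategy drops only finitely often along its main branch. So by $\mathsf{DC}$ we reach a transcendent $(K,\eta)$ whose tail strategy satisfies $(*)$. If $\eta$ is not the base, collapse $K|\eta$, and let $S$ be $K[g]$ as a premouse over a real $x\geq_Tx_0$. Fact \ref{fact:small} preserves transcendence and $(*)$.
\end{proof}

From now on, iterates are formed via $\Sigma$.

\begin{lem}\label{lem:Q}
Let $\Tt$ be a countable normal tree on a countable non-dropping iterate of $S$, with last model $R$. Let $\delta\leq\OR^R$ be a limit ordinal bounding the indices of the extenders used in $\Tt$. Suppose that the main branch drops, or that $\delta\in R$ is not Woodin in $R$. Then some segment of both $R$ and $\Lp(R|\delta)$ is a Q-structure for $R|\delta$. So $R|\delta$ is not $\Gamma$-Woodin.
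\end{lem}
\begin{proof}
If the branch drops, then $R$ is $\delta$-sound and projects below $\delta$. So in either case some $Q\ins R$ is a Q-structure for $R|\delta$, and $Q\pins R$ if there is no drop. We may assume $\delta<\OR^Q$. Then $\delta$ is a strong cutpoint of $Q$, and $Q$ is sound and projecting over $R|\delta$. By $(*)$, $(Q,\delta)$ is not transcendent.
\end{proof}

\begin{lem}\label{lem:woodin}
Let $R$ be a countable non-dropping iterate of $S$, with $(R,\eta)$ transcendent of degree $n$. Then there is a countable normal tree $\Tt$ on $R$ above $\eta$, of limit length, with the following property. Its branch $b=\Sigma(\Tt)$ does not drop, $\delta(\Tt)$ is Woodin in $M^\Tt_b$, and $(M^\Tt_b,\delta(\Tt))$ is transcendent of degree $n$.
\end{lem}
\begin{proof}
Let $\Tt$ be any countable limit length normal tree on $R$ above $\eta$ via $\Sigma$, and let $b=\Sigma(\Tt)$. The model $M^\Tt_b$ is $\delta(\Tt)$-sound and projects below $\delta(\Tt)$. So some segment $Q$ of it is a Q-structure for $M(\Tt)$. If $Q$ is not a segment of $\Lp(M(\Tt))$, then $(Q,\delta(\Tt))$ is transcendent, and $(*)$ shows that $\Tt$ is as required.

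Suppose there is no such $\Tt$. By Fact \ref{fact:trees}(a), the countable normal trees above $\eta$ via $\Sigma$ are then exactly the guided ones. So every countable limit length normal tree $\Tt$ on $R$ above $\eta$ has this $\Sigma_1^{\J_\alpha}$ property:
\begin{quote}
There are a limit $\gamma\leq\lh(\Tt)$ and a branch $b$ such that $(\Tt\rest\gamma)\conc b$ is guided, and either $\gamma=\lh(\Tt)$ or $b\neq[0,\gamma)_\Tt$.
\end{quote}
By admissibility, all the Q-structures needed here are iterable in a single $\J_\zeta$ with $\zeta<\alpha$. The normal strategy for $R$ above $\eta$ is then definable over $\J_\zeta$, contrary to transcendence.
\end{proof}

Start with $S_0=S$ and its base $\eta_0$, and apply the lemma $\om$ times. This gives transcendent pairs $(S_i,\eta_i)$, where $S_{i+1}$ is an iterate of $S_i$ above $\eta_i$, and $\eta_{i+1}$ is Woodin in $S_{i+1}$. Let $P$ be the direct limit.

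The ordinals $\eta_{i+1}$ remain Woodin in $P$ and lie below $\rho_n^P$. By $\om$-smallness, the Woodin cardinals of $P$ have order type $\om$ and supremum $\lambda^P=\sup_i\eta_i$, and no extender of $P$ has index $\geq\lambda^P$. A non-dropping iteration map $P\to R$ sends $\delta_j^P$ to $\delta_j^R$. It sends $\lambda^P$ to $\lambda^R$, unless both are the ordinal heights of their models.

\begin{lem}\label{lem:exact}
Let $R$ be a countable non-dropping iterate of $P$, and let $\eta<\lambda^R$ be a strong cutpoint.
\begin{enumerate}
\item $R$ is not iterable above $\eta$ in $\J_\alpha$.
\item $R|\eta^{+R}=\Lp(R|\eta)$. In particular, each $R|\delta_j^R$ is $\Gamma$-Woodin.
\item If $g\in V$ is $R$-generic for $\Coll(\om,R|\eta)$, then $\RR\cap R[g]=C(w)$, where $w\in R[g]$ is the real coding $(R|\eta,g)$.
\end{enumerate}
\end{lem}
\begin{proof}
For large $i$, the iteration map $S_i\to R$ sends $\eta_i$ above $\eta$. A strategy contradicting (a) would pull back to one contradicting the transcendence of $(S_i,\eta_i)$.

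By $(*)$, every proper segment of $R$ projecting to $\eta$ is iterable above $\eta$ in $\J_\alpha$. So $R|\eta^{+R}\ins\Lp(R|\eta)$. Part (a) and Lemma \ref{lem:full} give the converse. By Fact \ref{fact:small}, the same two arguments apply to the $w$-premouse $R[g]$. So its reals are those of $\Lp(w)$, and (c) follows from Fact \ref{fact:mst}.
\end{proof}

Let $y_S$ be the $\mathrm{r}\Sigma_{n+1}$ theory of the standard parameter of $S$. This real is definable from a parameter over every non-dropping iterate of $S$, and belongs to none of them. In particular $P$ projects to $\om$. We have proved Theorem \ref{tm:main}(1).

\section{The measure hierarchy of the gap}\label{sec:hierarchy}

A \emph{code} for a transitive set $Y$ is the pullback of $\in$ and $=$ along a partial map from $\RR$ onto $Y$. Let $B$ be a code for $\J_\zeta$. Every set of reals in $\J_{\zeta+1}$ is projective in $B$. By Fact \ref{fact:jensen}(b), a code for $\J_{\zeta+1}$ is projective in the full theory of $(\RR,B)$ with real parameters.

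\begin{lem}\label{lem:closure}
Let $\xi>0$.
\begin{enumerate}
\item $\J_{f(\xi)}$ is closed under $u\mapsto u\cap\mu$, and this function is $\Sigma_1$ over $\J_{f(\xi)}$.
\item If $\M_\xi$ contains a code for $\J_\zeta$, then it contains $\pow(\RR)\cap\J_{\zeta+\om}$ as a subset.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $A\sub\Dd^k$, put $A^k=A$, and let $A^i$ be the set of $t\in\Dd^i$ such that $t\conc d\in A^{i+1}$ for a cone of $d$. Then $A\in\mu_k$ iff $A^0\neq\emptyset$. This finite sequence lies in any rudimentarily closed transitive set containing $A$ and $\HC$. So $\mu$ is uniformly definable over such sets.

Now let $u\in\J_{f(\xi)}$. Either $f(\xi)$ is a limit, or it is the successor of a non-projecting ordinal. In both cases there is $\zeta\in[\alpha,f(\xi))$ such that every subset of $\Dd^{<\om}$ belonging to $u$ lies in $\J_\zeta$. Then $u\cap\mu=u\cap(\mu\cap\J_\zeta)$, which proves (a).

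(b) It suffices to show that if $B\in\M_\xi$ is a relation on reals, then the full theory of $(\RR,B)$ is in $\M_\xi$. For any $\psi$ and any quantifiers $\mathsf Q_i$, we have
\[\mathsf Q_1v_1\cdots\mathsf Q_kv_k\,\psi\iff\forall^*_kt\ \ \mathsf Q_1v_1\leq_Tt_1\cdots\mathsf Q_kv_k\leq_Tt_k\ \psi.\]
This follows by induction on $k$, since a countably complete ultrafilter commutes with negation and with quantifiers over countable sets. The statement following $\forall^*_kt$ concerns a countable structure. So it is definable over $(\HC,B)$, uniformly in $k$, the prenex formula and its parameters. One application of $u\mapsto u\cap\mu$ now yields the theory.
\end{proof}

\begin{lem}\label{lem:hierarchy}
For every $\xi$:
\begin{enumerate}
\item $\M_\xi$ is a definable subset of $\J_{f(\xi)}$.
\item If $\xi>0$, then $\M_\xi$ and $\J_{f(\xi)}$ have the same sets of reals.
\item If $\xi>0$ and there is $\theta<f(\xi)$ such that no ordinal in $[\theta,f(\xi))$ projects, then $\M_\xi$ and $\J_{f(\xi)}$ have the same universe.
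\item If $f(\xi)$ projects, then a code for $\J_{f(\xi)}$ is first order definable from parameters over $\M_\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is an induction using Lemma \ref{lem:closure}(a) and Fact \ref{fact:jensen}(c). The same induction gives $\J_\xi\sub\M_\xi$.

For (c), take $\theta$ least. By Fact \ref{fact:scales}(a), $\theta>\alpha$, and $\theta$ is a non-projecting limit of projecting ordinals. Each element of $\J_\theta$ is a surjective image of $\RR$ in $\J_\theta$. So a failure of Collection would give a definable map from $\RR$ onto a cofinal set of projecting ordinals below $\theta$. Combining their definable surjections would show that $\theta$ projects. Hence $\J_\theta$ is admissible, and
\[\theta\leq f(\theta)\leq\alpha+\om\theta=\theta.\]
It follows that $f$ is the identity on $[\theta,f(\xi)]$. So $f(\xi)=\xi$, and $\J_\xi\sub\M_\xi\sub\J_\xi$.

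We prove (b) and (d) by simultaneous induction. Part (b) is clear at limits. At $\xi+1$, it follows from (d) at $\xi$ and Lemma \ref{lem:closure}(b) if $f(\xi)$ projects, and from (b) at $\xi$ otherwise.

For (d) with $\xi=0$, use the code given by $h$, which can be read from $T$. If the hypothesis of (c) holds, (d) is immediate. In the remaining case $\zeta=f(\xi)$ is a limit of projecting ordinals, and we interpret $\J_\zeta$ in $\M_\xi$.

Consider the $\nu$ such that every element of $\J_\nu$ is definable from a real. These include the projecting ordinals, as one sees by minimizing ordinal parameters. Let $t_\nu$ be the full theory of such a $\J_\nu$ in real parameters. Then $t_\nu\in\J_{\nu+2}\setminus\J_\nu$. So by (b), $t_\nu\in\M_\xi$ iff $\nu<\zeta$. Being some $t_\nu$ is a projective property of a set of reals: it must be a complete theory with definable witnesses, whose term model is wellfounded, has the correct reals, and satisfies the sentence characterizing levels of $L(\RR)$.

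The pairs $(t_\nu,\text{term})$ in $\M_\xi$ name all the elements of $\J_\zeta$. For $\nu<\nu'$, a term of $t_{\nu'}$ names $\J_\nu$ iff it names a level with theory $t_\nu$. So equality and membership between named objects are projective in the two theories. This interprets $\J_\zeta$ in $\M_\xi$, with a definable identification of the reals, and (d) follows.
\end{proof}

The ordinal $f(\xi^*)$ projects. Indeed, either it is $\beta$, or $f(\xi^*)<\beta<f(\xi^*+1)$. Hence $f(\xi^*+1)=\beta+\om$, and
\begin{equation}\label{eq:next}
F\in\pow(\RR^2)\cap\J_{\beta+\om}=\pow(\RR^2)\cap\M_{\xi^*+1}.
\end{equation}

\begin{lem}\label{lem:OD}
Let $\xi<\xi^*$. If a real $y$ is $\mu$-definable over $\M_\xi$ from a real $w$ and ordinals, then $y\in C(w)$.
\end{lem}
\begin{proof}
The real $y$ is a $\mu$-rudimentary function of $\M_\xi$, $\M_0$, $w$ and ordinals. The structure $\M_0$ is definable over $\J_\alpha$. By Lemma \ref{lem:closure}(a) and Fact \ref{fact:jensen}(c), $y$ is therefore $\Sigma_1$-definable over $\J_{f(\xi+1)}$ from $w$ and ordinals, by a formula $\varphi$ say. Consider the statement that $\varphi$ defines $y$ from $w$ and some ordinals over some level of Jensen's $\mathcal S$-hierarchy. This is a $\Sigma_1$ statement about $(y,w)$. It holds in $\J_\beta$, since $f(\xi+1)\leq\beta$. So it holds in $\J_\alpha$.
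\end{proof}

Together with \eqref{eq:next}, this shows that $\beta^*$ is the ordinal of that name in \cite{SS}.

\section{Through the gap}\label{sec:through}

\subsection{The generic model}

\begin{dfn}\label{dfn:iterate}
Work in a generic extension of $V$. A \emph{generic iterate} of $P$ is the direct limit $N$ of non-dropping iterations $P=R_0\to R_1\to\cdots$ such that:
\begin{itemize}
\item each finite part of the stack is countable in $V$ and via $\Sigma$, and
\item for each $j$, all but finitely many of the iterations are above the $j$th Woodin cardinal.
\end{itemize}
Let $\CC$ be the finite support product of the $\Coll(\om,\delta_j^N)$. For $N$-generic $G=\langle g_j\rangle_{j<\om}$ on $\CC$, put
\[\sigma_j=\RR\cap N[g_0,\ldots,g_j],\qquad \RR^*=\bigcup_j\sigma_j,\qquad\HC^*=\bigcup_j\,(N|\delta_{j+1}^N)[g_0,\ldots,g_j].\]
We call $(N,G)$ an \emph{$\RR$-genericity iterate} if $\RR^*=\RR^V$.
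\end{dfn}

Generic iterates are wellfounded. Otherwise the tree of attempts to build an illfounded stack of length $\om$ via $\Sigma$ would have a branch in an extension of $V$, and hence in $V$.

Put $N_\xi=\J_\xi(N|\lambda^N)$, so that $N=N_{\hgt(N)}$. Let $N_\xi[G]=\J_\xi(\HC^*,\es^N,G)$ and $N[G]=N_{\hgt(N)}[G]$. We use the ordinary forcing theorem for these levels. For $\xi<\hgt(N)$ and any formula, the relation of forcing it over $N_\xi[G]$ is definable over $N_\xi$, uniformly in $\xi>0$, and every true statement is forced by a condition in $G$. (The recursion in Lemma \ref{lem:local} below proves this, with the usual forcing clauses in place of the Prikry clauses.)

\begin{dfn}\label{dfn:derived}
Let $N$ be a generic iterate and $G$ be $N$-generic for $\CC$. Computing $O$ in $\HC^*$, put
\[U^*=\{(z,y)\mid y\in O(\sigma_j,z)\text{ for all large }j\}.\]
Define $T^*$ over $(\HC^*,U^*)$ from $r$ by the formula fixed after Lemma \ref{lem:wadge}.

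Let $\Dd^*$ be the set of degrees in $\HC^*$. Let $\Dd_j$ be the set of degrees of reals in $\sigma_{j+1}$ which compute every real in $\sigma_j$. It is nonempty, because $\sigma_j$ is countable in $N[g_0,\ldots,g_{j+1}]$. The \emph{tail filter} $\mu^G$ consists of the sets $A$ such that, for some $k$,
\[\Dd_j\times\Dd_{j+2}\times\cdots\times\Dd_{j+2k-2}\sub A\sub(\Dd^*)^k\quad\text{for all large }j.\]
Finally, $D_\xi^{N,G}=\J_\xi^{\mu^G}(\HC^*,T^*)$.
\end{dfn}

The sequence $\langle\sigma_j\rangle_{j<\om}$ is definable over $N_0[G]$. So $u\mapsto u\cap\mu^G$ is a rudimentary function of $u$ and a parameter definable over $N_0[G]$. By Fact \ref{fact:jensen}(c), $D_\xi^{N,G}$ is a definable subset of $N_\xi[G]$, uniformly in $N$, $G$ and $\xi>0$. Changing finitely many values of $G$ changes no $\sigma_j$, and hence no $D_\xi^{N,G}$.

\begin{rem}
The real $r$ serves only to give $T$ its usual form. The predicates $T$ and $U$ are definable from one another over $\HC$. So for $\RR$-genericity iterates, starting from $(\HC^*,U^*)$ gives the same universes, and uses no parameter.
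\end{rem}

\begin{lem}\label{lem:base}
Let $(N,G)$ be an $\RR$-genericity iterate. Then each $\sigma_j$ is $C(w)$ for some $w\in\sigma_j$. Also $\lambda^N=\om_1^V$ and $D_0^{N,G}=\M_0$.
\end{lem}
\begin{proof}
Each $N|\delta_{j+1}^N$ is a cardinal segment of a countable iterate of $P$. The sequence $\langle g_0,\ldots,g_j\rangle$ is coded in $\sigma_j$, so it is in $V$. Thus Lemma \ref{lem:exact}(c) gives the first assertion. Since $\RR^*=\RR^V$, we get $\HC^*=\HC^V$, and so $\lambda^N=\om_1^V$.

Given $b\in\RR^V$, for large $j$ we have $b\in\sigma_j=C(w)$, and then $\sigma_j=C(w\oplus b)$. So by Turing determinacy $U^*=U$, and therefore $T^*=T$.
\end{proof}

\begin{dfn}
An $\RR$-genericity iterate is \emph{fast} if for each $A\in\mu$, the following holds for all large $j$. Whenever $t$ is a tuple of degrees of reals in $\sigma_{j-1}$, and $A_{t\conc d}\in\mu$ for a cone of $d$, then $\sigma_j$ contains a base for such a cone.
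\end{dfn}

\begin{lem}\label{lem:fast}
If $(N,G)$ is fast, then $\mu^G\cap V=\mu$. Hence $D_\xi^{N,G}=\M_\xi$ for every $\xi$.
\end{lem}
\begin{proof}
Let $A\in\mu_k$, let $j$ be large, and let $d_i\in\Dd_{j+2i}$ for $i<k$. We show by induction on $i\leq k$ that $A_{\langle d_0,\ldots,d_{i-1}\rangle}\in\mu$. The degrees $d_0,\ldots,d_{i-1}$ are represented in $\sigma_{j+2i-1}$. So $\sigma_{j+2i}$ contains a base for the cone needed at the next step, and $d_i$ computes that base. At $i=k$ we get $\langle d_0,\ldots,d_{k-1}\rangle\in A$. So $\mu\sub\mu^G$. Each $\mu_k$ is an ultrafilter and each $\Dd_j$ is nonempty, so equality holds on $V$.
\end{proof}

\subsection{The generic premouse}

We need to describe iterates of $P$ over $\M_0$, without mentioning $\Sigma$. Note that $\Lp$ is definable over $\M_0$.

\begin{dfn}
Let $Q$ be a countable passive $x$-premouse. A \emph{candidate} over $Q$ is a countable $\Gamma$-Woodin premouse $W\triangleright Q$, with $\OR^Q$ a strong cutpoint, such that for every countable guided putative normal tree $\Tt$ on $W$ above $Q$:
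\begin{enumerate}[label=(\roman*)]
\item If $\Tt$ has a last model, then it is wellfounded. It is $\Gamma$-Woodin if the main branch does not drop.
\item If $\Tt$ has limit length and $M(\Tt)$ is not $\Gamma$-Woodin, then some branch extends $\Tt$ to a guided tree.
\end{enumerate}
For $d\in\Dd$, define $Q^d$ in two stages, using guided branches throughout.

\emph{Stage 1.} Simultaneously compare, by least disagreement, all candidates over $Q$ which have a code recursive in $d$. Stop as soon as some $\Gamma$-Woodin $K\triangleright Q$ is a segment of all the current models or, at a limit step, of the common part. Take the shortest such $K$.

\emph{Stage 2.} Run the genericity iteration of $K$ above $Q$ for the reals of degree $d$. If it stops, $Q^d$ is its last model. If it first reaches a limit length tree $\Tt$ with $M(\Tt)$ $\Gamma$-Woodin, then $Q^d=M(\Tt)$.

If this fails to produce a countable passive premouse extending $Q$, put $Q^d=Q$.
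\end{dfn}

The function $(Q,d)\mapsto Q^d$ is definable over $\M_0$.

\begin{lem}\label{lem:step}
Let $R$ be a countable non-dropping iterate of $P$, let $Q=R|\delta_{j-1}^R$, and let $d$ compute a code for $W=R|\delta_j^R$. Then the two stages determine a non-dropping iteration of $R$ above $Q$, with last model $R''$, such that $R''|\delta_j^{R''}=Q^d$. Every real of degree $d$ is generic over $R''$ for a forcing of size $\delta_j^{R''}$.
\end{lem}
\begin{proof}
Since $\delta_j^R<\rho_n^R$ is regular in $R$, trees on $W$ can be read as trees on $R$. Let $\Tt$ be such a tree above $Q$, countable, of limit length and via $\Sigma$. Let $b=\Sigma(\Tt)$. If $b$ drops, or if $\delta(\Tt)$ is below the image of $\delta_j^R$, then Lemma \ref{lem:Q} shows that $b$ is the guided branch. Otherwise $M(\Tt)$ is the image of $W$. It is then $\Gamma$-Woodin by Lemma \ref{lem:exact}, so no branch is guided. It follows that guided trees on $W$ above $Q$ are via $\Sigma$, and that $W$ is a candidate.

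Consider Stage 1. By (i) and (ii), it can be continued until we stop or one model is a segment of all the others. Suppose the latter happens, and the branch to that model drops. Then the model is unsound, so all the models are equal and all the branches drop. As usual, the common core embedding shows that all the trees used the same extender at the same step. This contradicts the choice of a disagreement. So the shortest model lies on a non-dropping branch. By (i) it is $\Gamma$-Woodin, and we stop. The usual termination argument excludes length $\om_1$; it applies because under $\mathsf{AD}$ trees of that length have cofinal branches. So Stage 1 produces some $K$.

Read the tree on $W$ as a tree on $R$, adding the branch chosen by $\Sigma$ if it has no last model. Call the last model $R'$. Then $K\ins R'$. No extender used has index above $\OR^K$, since otherwise we would have stopped before using it. By Lemma \ref{lem:Q}, the main branch does not drop and $\OR^K$ is Woodin in $R'$. As $\delta_{j-1}^{R'}<\OR^K\leq\delta_j^{R'}$, we get $K=R'|\delta_j^{R'}$.

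The first paragraph applies to $R'$ as well. So Stage 2 follows the genericity iteration of $R'$ via $\Sigma$. If it reaches a $\Gamma$-Woodin $M(\Tt)$, then the branch $\Sigma(\Tt)$ sends $K$ to $M(\Tt)$. No extender of $M(\Tt)$ induces a false axiom, since it would already have been used. So the genericity iteration ends there. In either case its last model $R''$ is as required.
\end{proof}

For a countable passive $x$-premouse $Q$, put $Q_\emptyset=Q$ and $Q_{s\conc d}=(Q_s)^d$.

\begin{dfn}\label{dfn:prikry_iterate}
A condition in $\PP$ is a tree $Y\sub\Dd^{<\om}$ with a \emph{stem} $s\in Y$. This means that every node is comparable with $s$, and that each node $t\supseteq s$ satisfies $t\conc d\in Y$ for a cone of $d$. The order is inclusion. The generic sequence $e\in\Dd^\om$ is the union of the stems in the generic filter.

Put $R_\emptyset=P$. If $R_s$ is defined and $d$ computes a code for $R_s|\delta_{\lh(s)}^{R_s}$, let $R_{s\conc d}$ be the iterate given by Lemma \ref{lem:step}. The set $Y_0$ of those $s$ for which $R_s$ is defined is a condition with empty stem. A \emph{Prikry iterate} is the direct limit $N$ of the $R_{e\rest j}$, for a $V$-generic filter containing $Y_0$.
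\end{dfn}

Such an $N$ is a generic iterate. With $Q$ the first level of $P$, we have $N|\lambda^N=\bigcup_jQ_{e\rest j}$.

Write $s\sforces\varphi$ if some condition with stem $s$ forces $\varphi$. Two conditions with the same stem are compatible. The next lemma is standard, but we include the proof because we lack the axiom of choice.

\begin{lem}\label{lem:prikry}\
\begin{enumerate}
\item Given $s$ and sets $A^k\in\mu_k$ for $k<\om$, there is a condition with stem $s$ all of whose nodes $s\conc t$ satisfy $t\in A^{\lh(t)}$.
\item If $E$ is dense below a condition with stem $s$, then $\exists k\,\forall^*_kt$ \textup{(}$s\conc t$ is the stem of a member of $E$\textup{)}.
\item For any set $X\in V$,
\begin{align*}
s\sforces\neg\varphi&\iff\text{not }s\sforces\varphi,\\
s\sforces\varphi\wedge\psi&\iff s\sforces\varphi\text{ and }s\sforces\psi,\\
s\sforces\exists v\in\check X\,\varphi(v)&\iff\exists k\,\forall^*_kt\ \exists v\in X\ (s\conc t\sforces\varphi(\check v)).
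\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
For (a), take the $s\conc t$ such that $(A^k)_{t\rest i}\in\mu_{k-i}$ whenever $i\leq\lh(t)$ and $i\leq k$. They generate a condition, by countable completeness. If (b) failed, then (a) would give a condition with stem $s$ having no extension in $E$, which is impossible.

Next suppose $\forall^*_kt\,(s\conc t\sforces\varphi)$. The same then holds for all larger $k$. By (a), there is a condition $Y$ with stem $s$ such that $u\sforces\varphi$ for all long enough $u\in Y$. Every extension of $Y$ is compatible with a condition forcing $\varphi$. So $s\sforces\varphi$.

Applying this observation and (b) to the conditions deciding $\varphi$ gives the first equivalence in (c). The second is clear. In the third, the observation gives the implication from right to left. For the converse, apply (b) to the conditions forcing an instance.
\end{proof}

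Fix any $Q$. In the extension by $\PP$, let $\Aa_0=\bigcup_jQ_{e\rest j}$ and $\Aa_\xi=\J_\xi(\Aa_0)$. Enumerate the rudimentary functions as $\rf_i$, and put
\[\Tm_\xi=\om\times\xi^{<\om}\times\HC.\]
The \emph{term} $(i,\vec\eta,a)$ denotes $\rf_i(\Aa_{\eta_1},\ldots,\Aa_{\eta_m},\bar a)$, where $\bar a=a$ if $a\in\Aa_0$, and $\bar a=\emptyset$ otherwise. The terms in $\Tm_\xi$ denote exactly the elements of $\Aa_\xi$.

\begin{lem}\label{lem:local}
For every $\xi$ and every formula $\varphi$, the relation
\[B_\xi^\varphi=\{(s,\vec\tau)\in\Dd^{<\om}\times\Tm_\xi^{<\om}\mid s\sforces\text{``}\Aa_\xi\models\varphi(\vec\tau)\text{''}\}\]
is $\mu$-definable over $\M_\xi$ from $Q$.
\end{lem}
\begin{proof}
These relations satisfy a recursion with three clauses.

First let $\varphi$ be atomic and $\vec\tau\in\Tm_0^{<\om}$. The truth value of $\varphi(\vec\tau)$ in $\Aa_0$ is its eventual truth value in the $Q_{e\rest j}$. By Lemma \ref{lem:prikry}(a), $(s,\vec\tau)\in B_0^\varphi$ iff for all large $k$ we have $\forall^*_kt\,(Q_{s\conc t}\models\varphi(\vec\tau))$. This is $\mu$-definable over $\M_0$.

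Second, let $\varphi$ be atomic and let $\eta$ be the largest ordinal occurring in the middle coordinates of $\vec\tau$. Fact \ref{fact:jensen}(b) effectively converts $\varphi(\vec\tau)$ into a statement $\Aa_\eta\models\psi(\vec\tau')$, with $\vec\tau'\in\Tm_\eta^{<\om}$. So this instance is read from $B_\eta^\psi$.

Third, Lemma \ref{lem:prikry}(c), with $X=\Tm_\xi$, gives a $\mu$-definition of $B^\varphi_\xi$ from the relations for the immediate subformulas of $\varphi$.

List the formulas as $\varphi_m$, with subformulas first. Call the sequences $\langle B_\eta^{\varphi_m}\mid\om\eta+m<\nu\rangle$ \emph{approximations}. Over each $\M_\xi$ with $\xi>0$, being an approximation is expressed by one formula in $Q$, which says that the three clauses hold. Here we use that $\mu\cap\M_\xi$ is definable over $\M_\xi$.

We show by induction on $\xi$ that $\M_\xi$ contains all approximations of length $<\om\xi$, and that the lemma holds at $\xi$. Given the first statement, the approximation of length $\om\xi$ is definable over $\M_\xi$ from $Q$. The first two clauses then define $B_\xi^\varphi$ for atomic $\varphi$, and the third handles each remaining formula. So that approximation and each $B^\varphi_\xi$ belong to $\M_{\xi+1}$. Hence so do all approximations of length $<\om(\xi+1)$. At limits the first statement is immediate.
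\end{proof}

\begin{lem}\label{lem:exists}
In a generic extension of $V$, there is a fast $\RR$-genericity iterate $(N,G)$ such that $N$ is a Prikry iterate.
\end{lem}
\begin{proof}
Collapse enough that $\RR^V$, $\mu$ and $\pow(\PP)^V$ become countable. Enumerate the reals of $V$ as $r_j$, and enumerate $\mu$ and the dense subsets of $\PP$. We choose degrees $e(j)$ along $Y_0$, together with $g_j\in V$ such that $\langle g_0,\ldots,g_j\rangle$ is generic over $R_{e\rest(j+1)}$. Later iterations are above $\delta_j$, so they preserve this genericity and do not change $\sigma_j$.

At step $j$, choose $e(j)$ within the current condition, and large enough to compute:
\begin{itemize}
\item $r_j$ and a code for $\langle g_0,\ldots,g_{j-1}\rangle$, and
\item the cone bases which fastness requires of $\sigma_j$ for the first $j$ members of $\mu$.
\end{itemize}
This is possible because $\sigma_{j-1}$ is countable in $V$. Let $R=R_{e\rest(j+1)}$ and $u\in e(j)$. Then $R[u]$ is an extension of $R$ by a forcing of size $\delta_j^R$, and it contains $g_0,\ldots,g_{j-1}$. So it is an extension of $R[g_0,\ldots,g_{j-1}]$ by a forcing of size at most $\delta_j^R$. That forcing is absorbed by $\Coll(\om,\delta_j^R)$. Since $R$ is countable, we can choose $g_j\in V$ with $u\in R[g_0,\ldots,g_j]$.

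We meet the dense sets in turn. Let the current condition $Y$ have stem $s$, and let $E$ be the next dense set. By Lemma \ref{lem:prikry}(a,b), we can find $k$ and shrink $Y$, keeping its stem, so that every node of length $\lh(s)+k$ is the stem of a member of $E$ below the original $Y$. Take the next $k$ steps inside the shrunken tree, pass to such a member of $E$, and take one further step. The resulting filter is $V$-generic. Let $N$ be its Prikry iterate.

Finally, we change finitely many values of each $g_j$ to make the whole sequence $N$-generic. Enumerate the dense subsets of $\CC$ in $N$. Suppose $g_0,\ldots,g_{j-1}$ are now fixed. The projection of the next dense set to these coordinates is dense and belongs to $N$. So the dense set contains some $p$ whose first $j$ coordinates are extended by $g_0,\ldots,g_{j-1}$. Change finitely many values of later coordinates to extend $p$, and fix those coordinates. This changes no $\sigma_j$, so $(N,G)$ is a fast $\RR$-genericity iterate.
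\end{proof}

\subsection{The two heights agree}

\begin{lem}\label{lem:transfer}
For every $\RR$-genericity iterate $(N,G)$ and every $\xi\leq\hgt(N)$, we have $D_\xi^{N,G}=\M_\xi$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:base}, we may assume $\hgt(P)>0$. For $k<\om$ and a scheme $\rf$ for a function rudimentary in $\mu^G$, consider the following statement about $D_\xi=D_\xi^{N,G}$:
\begin{quote}
For all $a\in D_\xi$, if $\rf(D_\xi,a)\sub(\Dd^*)^k$, then this set is in $\mu^G$ iff it has measure one for the $k$-fold cone quantifier over $\Dd^*$.
\end{quote}
By Fact \ref{fact:jensen}(b), this is a first order sentence about $N_\xi[G]$. The sentence is the same for all $\xi>0$, and its truth is unaffected by finite changes to $G$.

For the pair given by Lemma \ref{lem:exists}, all these sentences are true, by Lemma \ref{lem:fast}. So by homogeneity they are forced by the empty condition over each $N_\xi$ with $\xi<\hgt(N)$. For fixed $k$ and $\rf$, this is a $\Pi_1$ property of $\lambda^N$ in $N$. It therefore passes down to $P$, and up to every generic iterate of $P$.

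Now let $(N,G)$ be any $\RR$-genericity iterate and $\xi<\hgt(N)$, and suppose $D_\xi=\M_\xi$. The sentences say that $\mu^G$ agrees with the cone quantifiers on $D_{\xi+1}$. Since $\RR^*=\RR^V$, induction on $\rf$ shows that each scheme has the same values whether computed with $\mu^G$ or with $\mu$. So $D_{\xi+1}=\M_{\xi+1}$. Limit stages are immediate.
\end{proof}

\begin{lem}\label{lem:upper}
If $(N,G)$ is an $\RR$-genericity iterate, then $\hgt(N)\leq\xi^*$.
\end{lem}
\begin{proof}
Suppose not. By \eqref{eq:next} and Lemma \ref{lem:transfer}, $F\in D_{\xi^*+1}$. Write
\[F=\rf(D_{\eta_1},\ldots,D_{\eta_m},a),\]
with each $\eta_i\leq\xi^*$ and $a\in\HC^*$. Choose $j$ with $a\in(N|\delta_{j+1}^N)[g_0,\ldots,g_j]$, and choose $w\in\sigma_j$ with $\sigma_j=C(w)$.

Through this expression for $F$, the statement ``$i\in F(w)$'' is first order over $N_{\xi^*}[G]$, in $i$, $a$, $w$ and ordinals. Its truth is unaffected by finite changes to $G$ beyond coordinate $j$. By homogeneity it is decided by conditions in $\langle g_0,\ldots,g_j\rangle$. So $F(w)$ has a name for the first $j+1$ factors of $\CC$ which is definable over $N_{\xi^*}$. That name belongs to $N$. Thus $F(w)\in\sigma_j=C(w)$, contrary to the choice of $F$.
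\end{proof}

\begin{lem}\label{lem:lower}
If $N$ is a Prikry iterate, then $\hgt(N)\geq\xi^*$.
\end{lem}
\begin{proof}
Suppose $\xi=\hgt(N)<\xi^*$. Let $Q$ be the first level of $P$, so that $N=\Aa_\xi$. The real $y_S$ is definable over $\Aa_\xi$ by some formula $\varphi$, from the value of some term $\tau=(i,\vec\eta,a)$ with $a\in\Aa_0$. A condition in the generic filter forces this. We may assume that its stem $s$ is nonempty and that $a\in Q_s$. Then
\[m\in y_S\iff s\sforces\text{``}\Aa_\xi\models\varphi(m,\tau)\text{''}.\]

Forcing with stems extending $s$, starting from $Q$, is the same as forcing with $\PP$ starting from $Q_s$. By Lemma \ref{lem:local}, $y_S$ is therefore $\mu$-definable over $\M_\xi$ from $Q_s$, $a$ and ordinals. By Lemma \ref{lem:OD}, $y_S\in C(w)$ for every real $w$ coding $Q_s$.

Now $Q_s$ is the segment of $R_s$ at a Woodin cardinal. Let $g,g'\in V$ be mutually $R_s$-generic for $\Coll(\om,Q_s)$. By Lemma \ref{lem:exact}(c), $y_S\in R_s[g]\cap R_s[g']$. So $y_S\in R_s$. But $y_S$ belongs to no non-dropping iterate of $S$.
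\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Part (1) was proved in \S\ref{subsec:mtr}. Part (2) follows from Lemmas \ref{lem:base}, \ref{lem:transfer} and \ref{lem:upper}.

For (3), use Lemma \ref{lem:lower} and the fact that $\lambda^N=\om_1^V$. To see the latter, note that by genericity every real of $V$ is computed by some $e(j)$. It is thus generic over $N$ for a forcing of size $\delta_j^N$. So every countable ordinal of $V$ is below some $\delta_{j+1}^N$.

For (4), take the pair given by Lemma \ref{lem:exists}. By (2) and (3), $\hgt(N)=\xi^*$ and the derived model is $\M_{\xi^*}$. By Lemma \ref{lem:fast},
\[\M_{\xi^*+1}=D^{N,G}_{\xi^*+1}\sub\J_1(N[G]).\]
So by \eqref{eq:next}, every set of reals in $\J_{\beta+\om}$ is definable over $N[G]$.

Consider (5). If $\alpha=\beta$, then $D=\J_\alpha$ by Fact \ref{fact:scales}(b). Suppose $\alpha<\beta$. If $k^*=0$, then $\xi^*>0$, and Lemma \ref{lem:hierarchy}(b) applies.

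Suppose $k^*>0$. Lemma \ref{lem:hierarchy}(a) gives $D=\J_{k^*}(\M_{\xi^*})\sub\J_\beta$. Conversely, a code for $\J_{f(\xi^*)+m}$ is definable over $\J_m(\M_{\xi^*})$ for each $m<\om$. For $m=0$ this is Lemma \ref{lem:hierarchy}(d). The induction continues because the full theory of a structure is definable over any rudimentarily closed transitive set containing it. So $D$ contains a code for $\J_{\beta-1}$, and hence every set of reals in $\J_\beta$.

Finally suppose $\J_\beta\models$ ``$\Theta$ exists''. If the projecting ordinals were cofinal in $\beta$, or if $\beta$ were the successor of one, then every ordinal of $\J_\beta$ would be a surjective image of $\RR$ in $\J_\beta$. So there is $\theta<\beta$ such that no ordinal in $[\theta,\beta)$ projects. Thus $\alpha<\beta=f(\xi^*)$ and $D=\M_{\xi^*}$. By Lemma \ref{lem:hierarchy}(c), $D$ and $\J_\beta$ have the same universe.
\end{proof}

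\end{document}
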